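\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{Conj}{Conjecture}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}

\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\fit#1{{\bf F}(#1)}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}

\begin{document}

\title[Primitive degrees, class sizes and Carter subgroups]{On Primitive Character Degrees, Class Sizes and Carter Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isaacs, Keller, Meierfrankenfeld and Moret\'o conjectured that the degree of a primitive character of a finite group divides the size of some conjugacy class. We show that this fails for metanilpotent groups of odd order. We then give a sharp replacement for solvable groups: the degree divides the product of the class sizes of any set of generators of a Carter subgroup. We also prove the conjecture for groups of order $p^aq^b$ and, one prime at a time, for all solvable groups.
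\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite, and $x^G$ is the conjugacy class of $x$ in $G$. An irreducible complex character is {\it primitive} if it is not induced from a proper subgroup. In \cite{IKMM}, I. M. Isaacs, T. M. Keller, U. Meierfrankenfeld and A. Moret\'o proposed the following.

\begin{Conj}
If $\chi\in\irr G$ is primitive, then $\chi(1)$ divides $|x^G|$ for some $x\in G$.
\end{Conj}

They proved that, if $G$ is solvable and $p$ is a prime, then the $p$-part $\chi(1)_p$ divides the cube of some class size. C. Marchi \cite{M} removed the cube for groups of odd order, and confirmed the conjecture for some classes of groups. We are not aware of stronger results.

We study this problem by means of the Carter subgroups of a solvable group, that is, its self-normalizing nilpotent subgroups (see \cite{C}). Our first result says that the conjecture is false, and that it remains false if one allows a bounded number of classes and bounded powers of their sizes.

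\begin{ThmA}
Let $d\geq 2$ and $c\geq 1$ be integers. There exist a metanilpotent group $G$ of odd order, whose Carter subgroups are abelian and generated by $d$ elements, and a primitive character $\chi\in\irr G$, such that $\chi(1)$ does not divide
$$\big(|x_1^G|\cdots|x_{d-1}^G|\big)^c$$
for any $x_1,\ldots,x_{d-1}\in G$.
\end{ThmA}

The case $d=2$, $c=1$ is a counterexample to the conjecture. The next theorem shows that the number of generators of a Carter subgroup measures how far the conjecture can fail.

\begin{ThmB}
Let $G$ be a solvable group, let $C$ be a Carter subgroup of $G$, and let $\chi\in\irr G$ be primitive. Then the following hold.
\begin{enumerate}
\item[(a)] The degree $\chi(1)$ divides $|G:\zent C|$.
\item[(b)] If $C=\langle x_1,\ldots,x_d\rangle$, then $\chi(1)$ divides $|x_1^G|\cdots|x_d^G|$.
\end{enumerate}
\end{ThmB}

Thus the conjecture is true when $C$ is cyclic, and by Theorem A the number of classes in (b) is optimal for every $d\geq 2$. We shall prove Theorem B for the projectors of any saturated formation that contains the nilpotent groups (see Theorem \ref{Bgeneral}).

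A single class is still enough if we look at only a few primes. For a set of primes $\sigma$, we write $n_\sigma$ for the $\sigma$-part of the integer $n$.

\begin{ThmC}
Let $G$ be a solvable group and let $\chi\in\irr G$ be primitive. Suppose that $\sigma$ is a set of primes such that $2|\sigma\setminus\{s\}|\leq s$ for every prime divisor $s$ of $|G|$. Then $\chi(1)_\sigma$ divides $|x^G|$ for some $x\in G$.
\end{ThmC}

The hypothesis holds in every solvable group for $\sigma=\{p\}$ and for $\sigma=\{2,3\}$. It also holds for $\sigma=\{p,q\}$ when $|G|=p^aq^b$, so the conjecture is true for these groups.

Theorems A, B and C do not depend on the classification of finite simple groups. With results of R. M. Guralnick and A. Mar\'oti \cite{GM} and of J. Fulman and Guralnick \cite{FG}, which do, we can go beyond solvable groups.

\begin{ThmD}
Let $G$ be any group and let $\chi\in\irr G$ be primitive. Then the following hold.
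\begin{enumerate}
\item[(a)] We have $\chi(1)\leq |x^G|$ for some $x\in G$.
\item[(b)] If $G$ is $p$-solvable, then $\chi(1)_p$ divides $|x^G|$ for some $x\in G$.
\end{enumerate}
\end{ThmD}

Why should Carter subgroups appear here? In \cite{Isaacs}, Isaacs associated to $C$ the {\it head characters} of $G$, whose degrees divide $|G:C|$. M. J. Felipe, I. Gilabert and L. Sanus \cite{FGS} extended this to projectors and refined it, using series of pairs formed by a subgroup and an invariant character. Their method has two ingredients. The degree is split into one factor for each step of the series, and an invariant character is determined uniquely across a step that the projector avoids.

The degree of a primitive character splits similarly along a chief series. Now $C$ may cover a step that contributes to the degree. However, the uniqueness principle, applied to the weights of a chief factor, shows that $C$ centralizes at most half of that factor, and this gives Theorem B. A noncyclic $C$ need not contain an element that moves all these factors at once. The characters in Theorem A are head characters with $\chi(1)^2=|G:C|$.

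The idea of relating the conjecture to fixed point spaces comes from \cite{IKMM}. Averaging the dimensions of these spaces goes back to P. M. Neumann and M. R. Vaughan-Lee \cite{NV}, and averages over cosets are studied in \cite{GM}.

We leave two questions open. We do not know whether Theorem D(b) holds without $p$-solvability. Nor do we know the least number of primes dividing $\chi(1)$ in a solvable counterexample; our results place it between two and six.

\section{Some properties of fixed points}

We use the language of formations as in \cite{DH} and in Section 2 of \cite{FGS}. The formation of nilpotent groups is denoted by $\mathfrak N$, and its projectors are the Carter subgroups. The following is all that we need about projectors.

\begin{proposition}[Proposition 2.2(b),(e) of \cite{FGS}]\label{basics}
Let $\mathfrak F$ be a saturated formation with $\mathfrak N\subseteq\mathfrak F$, and let $H$ be an $\mathfrak F$-projector of a solvable group $G$.
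\begin{itemize}
\item[(a)] If $N\trianglelefteq G$, then $HN/N$ is an $\mathfrak F$-projector of $G/N$.
\item[(b)] Every subgroup of $G$ containing $H$ is self-normalizing.
\end{itemize}
\end{proposition}

The next lemma is the uniqueness principle mentioned in the introduction, in the form that suits us. It is a variant of Lemma 7.1 of \cite{FGS}, for linear characters over an arbitrary field.

\begin{lemma}\label{unique}
With $G$ and $H$ as in Proposition \ref{basics}, let $N\trianglelefteq G$ and let $\lambda$ be an $H$-invariant homomorphism from $N$ to the multiplicative group of a field. If $\lambda$ is trivial on $N\cap H$, then $\lambda$ is trivial.
\end{lemma}

\begin{proof}
Let $L$ be the kernel of $\lambda$. Since $\lambda$ is $H$-invariant, $H$ normalizes $L$ and $[N,H]\leq L$. Hence $N$ normalizes the subgroup $LH$, and $N\leq LH$ by Proposition \ref{basics}(b). Therefore $N=L(N\cap H)=L$.
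\end{proof}

We now fix some notation. Suppose that $U$ is a normal elementary abelian $s$-subgroup of a group $G$, and that $V$ is a finite $\F_pG$-module, where $p\neq s$. Let $\K$ be an algebraic closure of $\F_p$ and put $\widehat V=V\otimes\K$. Extending scalars does not change the dimension of a fixed point space. We have
$$\widehat V=\bigoplus_\lambda \widehat V_\lambda,$$
where $\lambda$ runs over the homomorphisms $U\to\K^\times$ and each $u\in U$ acts on $\widehat V_\lambda$ as the scalar $\lambda(u)$. We call $\lambda$ a \textit{weight} of $V$ if $\widehat V_\lambda\neq0$. The group $G$ permutes the weights and the corresponding summands. If $\cent VU=0$, then all weights are nontrivial.

\begin{lemma}\label{moving}
In this situation, let $X\leq G$, and let $Y$ be the sum of the $\widehat V_\lambda$ over the weights $\lambda$ that are not $X$-invariant. Then $\dim\cent YX\leq\frac12\dim Y$.
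\end{lemma}

\begin{proof}
The space $Y$ is the direct sum of the $X$-submodules $Y_{\mathcal O}=\bigoplus_{\lambda\in\mathcal O}\widehat V_\lambda$, where $\mathcal O$ runs over the $X$-orbits of weights with $|\mathcal O|\geq2$. Fix $\lambda\in\mathcal O$. An $X$-fixed vector of $Y_{\mathcal O}$ is determined by its component in $\widehat V_\lambda$. So these vectors form a space of dimension at most $\dim\widehat V_\lambda=(\dim Y_{\mathcal O})/|\mathcal O|$.
\end{proof}

Only the invariant weights remain to be controlled. For a projector, this is done by Lemma \ref{unique}.

\begin{thm}\label{half}
Let $\mathfrak F$ be a saturated formation with $\mathfrak N\subseteq\mathfrak F$, and let $H$ be an $\mathfrak F$-projector of a solvable group $G$. If $V$ is a nontrivial irreducible $\F_pG$-module, then
$$\dim\cent VH\leq\tfrac12\dim V.$$
\end{thm}

\begin{proof}
By Proposition \ref{basics}(a), we may assume that $V$ is faithful. Let $U$ be a minimal normal subgroup of $G$, so that $U$ is an elementary abelian $s$-group for some prime $s$. Then $\cent VU$ is a proper submodule of $V$, and hence it is zero. In particular, $s\neq p$.

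Let $\lambda$ be an $H$-invariant weight of $V$. Since $\lambda$ is nontrivial, Lemma \ref{unique} gives $u\in U\cap H$ with $\lambda(u)\neq1$. Thus $H$ fixes no nonzero vector of $\widehat V_\lambda$. The result now follows from Lemma \ref{moving}.
\end{proof}

For a single element, we control the invariant weights by letting the element vary in a coset of $U$.

\begin{proposition}\label{coset}
Let $U$ be a normal elementary abelian $s$-subgroup of a group $G$. Let $W_1,\ldots,W_t$ be finite $G$-modules over prime fields of characteristics different from $s$, with $\cent{W_i}U=0$ for all $i$. If $2t\leq s$, then every coset $gU$ contains an element $x$ such that
$$\dim\cent{W_i}x\leq\tfrac12\dim W_i\qquad\text{for all } 1\leq i\leq t.$$
\end{proposition}

\begin{proof}
As $U$ is abelian, all the elements of $gU$ permute the weights of $W_i$ in the same way. Write $\widehat W_i=Y_i\oplus Y_i'$, where $Y_i$ is the sum of the summands belonging to $g$-invariant weights and $Y_i'$ is the sum of the others. By Lemma \ref{moving}, we have $\dim\cent{Y_i'}{gu}\leq\frac12\dim Y_i'$ for every $u\in U$.

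Let $\lambda$ be a $g$-invariant weight of $W_i$, with summand $Y\subseteq Y_i$. Then $\cent Y{gu}$ is the eigenspace of $g$ on $Y$ for the eigenvalue $\lambda(u)^{-1}$. Since $\lambda$ is nontrivial, $\lambda(u)$ takes each of $s$ distinct values equally often as $u$ runs over $U$. Eigenspaces for distinct eigenvalues are independent, so the average of $\dim\cent Y{gu}$ over $U$ is at most $(\dim Y)/s$.

Put $f_i(u)=\dim\cent{Y_i}{gu}/\dim Y_i$, with $f_i=0$ if $Y_i=0$. By the previous paragraph, the average of $f_1+\cdots+f_t$ over $U$ is at most $t/s\leq 1/2$. Hence there is $u\in U$ with $f_i(u)\leq1/2$ for all $i$, and we take $x=gu$.
\end{proof}

We close this section with a standard observation, which converts fixed points on chief factors into class sizes.

\begin{lemma}\label{index}
Let $1=G_0<\cdots<G_m=G$ be a chief series of a group $G$, with factors $V_i=G_i/G_{i-1}$, and let $X\subseteq G$. Then $\prod_i|V_i:\cent{V_i}X|$ divides $|G:\cent GX|$.
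\end{lemma}

\begin{proof}
Let $D=\cent GX$. The group $(D\cap G_i)/(D\cap G_{i-1})$ embeds in $\cent{V_i}X$ for each $i$. Hence $|D|$ divides $\prod_i|\cent{V_i}X|$.
\end{proof}

\section{The pair series of a primitive character}\label{series}

In this section, $G$ is any group and $\chi\in\irr G$ is primitive. We fix a chief series $1=G_0<\cdots<G_m=G$ and write $V_i=G_i/G_{i-1}$.

By the Clifford correspondence, the restriction $\chi_{G_i}$ has a unique irreducible constituent $\theta_i$, which is therefore $G$-invariant. In the notation of \cite{FGS}, we obtain a series of pairs
$$(1,1)=(G_0,\theta_0)\triangleleft(G_1,\theta_1)\triangleleft\cdots\triangleleft(G_m,\theta_m)=(G,\chi).$$
We have $(\theta_i)_{G_{i-1}}=e_i\theta_{i-1}$ for some positive integer $e_i$, and so
$$\chi(1)=e_1\cdots e_m.$$
We say that $V_i$ is \textit{ramified} if $e_i>1$. The following facts are well known.

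\begin{lemma}\label{steps}
Let $1\leq i\leq m$.
\begin{itemize}
\item[(a)] The integer $e_i$ divides $|V_i|$, and $e_i^2\leq|V_i|$.
\item[(b)] If $V_i$ is abelian and ramified, then $e_i^2=|V_i|$ and $G$ acts nontrivially on $V_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The divisibility in (a) is Corollary 11.29 of \cite{Is}. The character $\theta_i$ occurs $e_i$ times in $(\theta_{i-1})^{G_i}$, and comparing degrees gives the inequality.

Suppose that $V_i$ is abelian. By Theorem 6.18 of \cite{Is}, the restriction of the $G$-invariant character $\theta_i$ to $G_{i-1}$ is irreducible, or is a sum of $|V_i|$ distinct irreducible characters, or is $e$ times an irreducible character with $e^2=|V_i|$. If $e_i>1$, only the last case is possible. Then $|V_i|$ is a square, whereas a central chief factor has prime order.
\end{proof}

For a prime $p$, let $W_p$ be the direct sum of those ramified factors $V_i$ that are $p$-groups, regarded as an $\F_pG$-module.

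\begin{corollary}\label{Wp}
Suppose that $G$ is $p$-solvable.
\begin{itemize}
\item[(a)] The module $W_p$ is a direct sum of nontrivial irreducible modules, and $|W_p|=(\chi(1)_p)^2$.
\item[(b)] If $X\subseteq G$, then $|W_p:\cent{W_p}X|$ divides $|G:\cent GX|$.
\item[(c)] If $X\subseteq G$ and $\dim\cent{W_p}X\leq\frac12\dim W_p$, then $\chi(1)_p$ divides $|W_p:\cent{W_p}X|$.
\end{itemize}
\end{corollary}

\begin{proof}
Each $V_i$ is either an elementary abelian $p$-group or a $p'$-group. In the second case, $p$ does not divide $e_i$, by Lemma \ref{steps}(a). Thus (a) follows from Lemma \ref{steps}(b). Part (b) is a consequence of Lemma \ref{index}. In (c), the index is a power of $p$, and it is at least $|W_p|^{1/2}=\chi(1)_p$.
\end{proof}

\section{Theorem A}

The groups in Theorem A are assembled from extraspecial groups with an irreducible automorphism. For completeness, we recall the usual construction of these.

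\begin{lemma}\label{extraspecial}
Let $\ell=2n+1$ and $p$ be odd primes such that $p$ is a primitive root modulo $\ell$. There exists an extraspecial group $E$ of order $p^{2n+1}$ with an automorphism $\alpha$ of order $\ell$, such that $\cent E\alpha=\zent E$ and $\langle\alpha\rangle$ acts irreducibly on $E/\zent E$.
\end{lemma}

\begin{proof}
Let $\F$ be the field with $p^{2n}$ elements, and write $\bar x=x^{p^n}$ for $x\in\F$. Choose $\kappa\in\F^\times$ with $\bar\kappa=-\kappa$, and define
$$\langle x,y\rangle={\rm Tr}_{\F/\F_p}(\kappa x\bar y).$$
This is a nondegenerate $\F_p$-bilinear form. It is alternating, because $z=\kappa x\bar x$ satisfies $\bar z=-z$, and $z$ and $\bar z$ have the same trace. The set $E=\F\times\F_p$, with the product
$$(x,a)(y,b)=(x+y,\ a+b+\langle x,y\rangle),$$
is a group in which the commutator of $(x,a)$ and $(y,b)$ is $(0,2\langle x,y\rangle)$. So $E$ is extraspecial, with center $0\times\F_p$.

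Since $p$ has order $2n$ modulo $\ell$, there is $\zeta\in\F^\times$ of order $\ell$, and $\F=\F_p(\zeta)$. Moreover, $p^n\equiv-1\pmod\ell$, so that $\zeta\bar\zeta=1$ and multiplication by $\zeta$ preserves the form. The map $\alpha\colon(x,a)\mapsto(\zeta x,a)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose a prime $\ell=2n+1$ with $n>c(d-1)$. Let $A$ be an elementary abelian group of order $\ell^d$, and let $\mathcal B$ be the set of its subgroups of index $\ell$. By Dirichlet's theorem, we can choose distinct odd primes $p_B$, for $B\in\mathcal B$, that are primitive roots modulo $\ell$.

Let $E_B$ be the group given by Lemma \ref{extraspecial} for $p=p_B$. We let $A$ act on $E_B$ with kernel $B$, a generator of $A/B$ acting as $\alpha$. Define
$$E=\prod_{B\in\mathcal B}E_B\qquad\text{and}\qquad G=E\rtimes A.$$
Then $G$ is metanilpotent of odd order, and $E_B$ is a normal Sylow $p_B$-subgroup of $G$.

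\medskip
\textbf{(1)} \textit{The Carter subgroups.} Let $Z=\zent E$ and $C=Z\times A$. As $Z$ is cyclic of order prime to $\ell$, the group $C$ is abelian and is generated by $d$ elements. Also, $A$ is characteristic in $C$, and therefore
$$\norm GC\leq\norm GA=\cent EA A=C.$$
So $C$ is a Carter subgroup of $G$.

\medskip
\textbf{(2)} \textit{The character.} Let $\theta_B\in\irr{E_B}$ be nonlinear. It has degree $p_B^n$ and vanishes outside $\zent{E_B}$, so it is $A$-invariant. The product $\theta\in\irr E$ of all the $\theta_B$ is then $G$-invariant. Since $|E|$ and $|A|$ are coprime, $\theta$ extends to some $\chi\in\irr G$, by Corollary 6.28 of \cite{Is}. We have
$$\chi(1)=\prod_{B\in\mathcal B}p_B^{\,n}.$$

\medskip
\textbf{(3)} \textit{The character $\chi$ is primitive.} Otherwise, $\chi$ is induced from a maximal subgroup $M$ of $G$. The index $|G:M|$ divides $\chi(1)$, and it is a prime power because $G$ is solvable. Hence it is a power of $p_B$ for some $B$, and $G=ME_B$. Now
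$$\zent{E_B}=\Phi(E_B)\leq\Phi(G)\leq M.$$
The group $(M\cap E_B)/\zent{E_B}$ is normalized by $M$ and by $E_B$, so it is a proper $G$-submodule of $E_B/\zent{E_B}$. By irreducibility, it is trivial. Therefore $|G:M|=p_B^{2n}$, which does not divide $\chi(1)$, a contradiction.

\medskip
\textbf{(4)} \textit{The class sizes.} Let $x_1,\ldots,x_{d-1}\in G$. Their images cannot generate $G/E\cong A$, so there is $B\in\mathcal B$ such that all of them lie in $EB$. Write $p=p_B$. Both $B$ and the other direct factors of $E$ centralize $E_B$. Thus each $x_j$ acts on $E_B$ as conjugation by an element of $E_B$. The classes of $E_B$ have size at most $p$, and $E_B$ is a normal Sylow $p$-subgroup of $G$. It follows that
$$|x_j^G|_p=|E_B:\cent{E_B}{x_j}|\leq p.$$
Hence the $p$-part of $(|x_1^G|\cdots|x_{d-1}^G|)^c$ is at most $p^{c(d-1)}$, which is less than $p^n=\chi(1)_p$. This completes the proof.
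\end{proof}

\begin{remark}\label{explicit}
For $d=2$ and $c=1$, we may take $\ell=5$ and the six primes $3$, $7$, $13$, $17$, $23$ and $37$. If $r$ is their product, then $|G|=25r^5$ and $\chi(1)=r^2$, while no class size of $G$ is divisible by $r^2$.
\end{remark}

\begin{remark}
In the proof above, $E=[E,A]$ is the nilpotent residual of $G$, and $E'=Z\leq C$. The character $\chi$ restricts irreducibly to $E$, and the linear character of $Z$ under it extends to $C$. By Theorems 4.1 and 5.4 of \cite{FGS}, $\chi$ is a head character of $G$. Note that $\chi(1)^2=|E:Z|=|G:C|$.
\end{remark}

\section{Theorem B}

Theorem B is the case $\mathfrak F=\mathfrak N$ of the following result, in which we also allow the generators to be taken modulo the Fitting subgroup $\fit G$.

\begin{thm}\label{Bgeneral}
Let $\mathfrak F$ be a saturated formation with $\mathfrak N\subseteq\mathfrak F$, let $H$ be an $\mathfrak F$-projector of a solvable group $G$, and let $\chi\in\irr G$ be primitive. Then the following hold.
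\begin{itemize}
\item[(a)] The degree $\chi(1)$ divides $|G:\zent H|$.
\item[(b)] If $x_1,\ldots,x_d\in G$ satisfy $H\leq\langle x_1,\ldots,x_d\rangle\fit G$, then $\chi(1)$ divides $|x_1^G|\cdots|x_d^G|$.
\end{itemize}
\end{thm}

\begin{proof}
Let $p$ be a prime, and let $W=W_p$ be the module of Section \ref{series}. By Corollary \ref{Wp}(a), we can apply Theorem \ref{half} to each summand of $W$, and we obtain $\dim\cent WH\leq\frac12\dim W$. Corollary \ref{Wp}(c) now shows that
\begin{equation}\label{key}
\chi(1)_p\ \text{ divides }\ |W:\cent WH|.
\end{equation}
Since $H$ is self-normalizing, $\cent GH=\zent H$. So $\chi(1)_p$ divides $|G:\zent H|$ by Corollary \ref{Wp}(b), and (a) is proved.

The Fitting subgroup centralizes every chief factor of $G$, and hence it acts trivially on $W$. Under the hypothesis of (b), we therefore have
$$\cent W{x_1}\cap\cdots\cap\cent W{x_d}\subseteq\cent WH.$$
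Thus the codimension of $\cent WH$ in $W$ is at most the sum of the codimensions of the $\cent W{x_j}$. By \eqref{key}, it follows that $\chi(1)_p$ divides $\prod_j|W:\cent W{x_j}|$. This product divides $\prod_j|x_j^G|$, by Corollary \ref{Wp}(b). As $p$ was arbitrary, (b) follows.
\end{proof}

In particular, the conjecture holds for a solvable group $G$ whenever $G/\fit G$ has cyclic Carter subgroups.

\begin{remark}
In Theorem B(a), one cannot replace $|G:\zent C|$ by $|G:C|$, as one can for head characters. Indeed, ${\rm GL}_2(3)$ has a primitive character of degree $2$ and a Carter subgroup of index $3$. Primitivity cannot be dropped either: the nonabelian group of order $21$ has an irreducible character of degree $3$, and $|G:\zent C|=7$.
\end{remark}

\section{Theorems C and D}

In this last section, we keep the notation of Section \ref{series}. For Theorem C, we construct the required element by descending the chief series, correcting it once at each step.

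\begin{proof}[Proof of Theorem C]
Every ramified factor $V$ is a nontrivial irreducible module. So there is a least index $j\geq1$ such that $G_j$ acts nontrivially on $V$, and we call it the \textit{level} of $V$. For $p\in\sigma$, let $W_{p,j}$ be the sum of the ramified factors of level $j$ that are $p$-groups. Then $W_p=\bigoplus_jW_{p,j}$.

Fix $j$, and let $s$ be the prime dividing $|V_j|$. Each $W_{p,j}$ is a module for $G/G_{j-1}$. The normal subgroup $V_j$ of this group acts nontrivially on each irreducible summand of $W_{p,j}$, and so it has no nonzero fixed points on $W_{p,j}$. This forces $W_{p,j}=0$ if $p=s$. Hence at most $|\sigma\setminus\{s\}|\leq s/2$ of the modules $W_{p,j}$ are nonzero. By Proposition \ref{coset}, applied to $G/G_{j-1}$ with $U=V_j$, every coset of $G_j$ in $G$ contains an element $y$ such that
\begin{equation}\label{level}
\dim\cent{W_{p,j}}y\leq\tfrac12\dim W_{p,j}\qquad\text{for all }p\in\sigma.
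\end{equation}

Put $y_{m+1}=1$. For $j=m,m-1,\ldots,1$ in turn, choose $y_j\in y_{j+1}G_j$ satisfying \eqref{level}, and let $x=y_1$. Then $x\in y_jG_{j-1}$ for every $j$. Since $G_{j-1}$ acts trivially on $W_{p,j}$, the element $x$ satisfies \eqref{level} for all $j$ simultaneously. Adding over $j$, we obtain
$$\dim\cent{W_p}x\leq\tfrac12\dim W_p\qquad\text{for all }p\in\sigma.$$
By Corollary \ref{Wp}(b) and (c), $\chi(1)_p$ divides $|x^G|$ for every $p\in\sigma$, as desired.
\end{proof}

\begin{remark}
The hypothesis on $\sigma$ is sharp up to a factor of about two. Take $d=2$, $c=1$ and any prime $\ell\geq5$ in the proof of Theorem A, with all $p_B>2\ell$, and let $\sigma$ consist of the $\ell+1$ primes $p_B$. The inequality $2|\sigma\setminus\{s\}|\leq s$ holds for every prime divisor $s\neq\ell$ of $|G|$. For $s=\ell$ we have $|\sigma\setminus\{s\}|=s+1$, and the conclusion of Theorem C fails.
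\end{remark}

To treat groups that are not solvable, we need two results from the literature. We state only the weak forms that we use.

\begin{thm}[Guralnick, Mar\'oti \cite{GM}]\label{average}
Let $V$ be a finite-dimensional module for a group $G$ over a field, with no trivial composition factor. Then
$$\frac1{|G|}\sum_{x\in G}\dim\cent Vx\leq\frac12\dim V.$$
\end{thm}

\begin{thm}[Fulman, Guralnick \cite{FG}]\label{classes}
A nonabelian simple group $S$ has at most $|S|^{1/2}$ conjugacy classes.
\end{thm}

The estimate for the geometric mean of the centralizer orders that appears below is also taken from \cite{GM}. What we add is the comparison with the integers $e_i$.

\begin{proof}[Proof of Theorem D]
Suppose first that $G$ is $p$-solvable. By Corollary \ref{Wp}(a) and Theorem \ref{average}, there is $x\in G$ with $\dim\cent{W_p}x\leq\frac12\dim W_p$. Then $\chi(1)_p$ divides $|x^G|$, by Corollary \ref{Wp}(b) and (c). This proves (b).

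Now let $G$ be arbitrary. We claim that every ramified factor $V=V_i$ satisfies
\begin{equation}\label{mean}
\frac1{|G|}\sum_{x\in G}\log|\cent Vx|\leq\frac12\log|V|.
\end{equation}
If $V$ is abelian, this follows from Lemma \ref{steps}(b) and Theorem \ref{average}. Otherwise, $V$ is a direct product of nonabelian simple groups. The arithmetic mean of $|\cent Vx|$ over $G$ is the number of $G$-orbits on $V$. This is at most the number of conjugacy classes of $V$, which is at most $|V|^{1/2}$ by Theorem \ref{classes}. The geometric mean does not exceed the arithmetic mean, and the claim follows.

By \eqref{mean} and Lemma \ref{steps}(a), the average of $\log|V_i:\cent{V_i}x|$ over $G$ is at least $\log e_i$ whenever $V_i$ is ramified. The same is trivially true when $e_i=1$. Adding over $i$ and using Lemma \ref{index}, we conclude that
$$\frac1{|G|}\sum_{x\in G}\log|x^G|\geq\sum_{i=1}^m\log e_i=\log\chi(1).$$
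Hence $|x^G|\geq\chi(1)$ for some $x\in G$, and (a) is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} R. W. Carter, Nilpotent self-normalizing subgroups of soluble groups, \textit{Math. Z.} \textbf{75} (1961), 136--139.

\bibitem{DH} K. Doerk and T. Hawkes, \textit{Finite Soluble Groups}, De Gruyter, Berlin, 1992.

\bibitem{FGS} M. J. Felipe, I. Gilabert and L. Sanus, On a character correspondence associated to $\mathfrak F$-projectors, arXiv:2503.03737.

\bibitem{FG} J. Fulman and R. M. Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, \textit{Trans. Amer. Math. Soc.} \textbf{364} (2012), 3023--3070.

\bibitem{GM} R. M. Guralnick and A. Mar\'oti, Average dimension of fixed point spaces with applications, \textit{Adv. Math.} \textbf{226} (2011), 298--308.

\bibitem{Is} I. M. Isaacs, \textit{Character Theory of Finite Groups}, Academic Press, New York, 1976.

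\bibitem{Isaacs} I. M. Isaacs, Carter subgroups, characters and composition series, \textit{Trans. Amer. Math. Soc. Ser. B} \textbf{9} (2022), 470--498.

\bibitem{IKMM} I. M. Isaacs, T. M. Keller, U. Meierfrankenfeld and A. Moret\'o, Fixed point spaces, primitive character degrees and conjugacy class sizes, \textit{Proc. Amer. Math. Soc.} \textbf{134} (2006), 3123--3130.

\bibitem{M} C. Marchi, Primitive characters of odd order groups, \textit{J. Algebra} (2020).

\bibitem{NV} P. M. Neumann and M. R. Vaughan-Lee, An essay on BFC groups, \textit{Proc. London Math. Soc.} (3) \textbf{35} (1977), 213--237.

\end{thebibliography}

\end{document}
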